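# Ultracold fermions in a shaken bipartite optical lattice: weak interactions of either sign enlarge the insulating phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled effective Hubbard model of a shaken one-dimensional bipartite lattice near its transition from a Peierls insulator to a metal with four Fermi points. Bosonization with a mean-field decoupling has predicted that repulsion narrows the metallic window and attraction widens it. We prove that a weak interaction $U$ of either sign pushes the insulator into the window. The indirect gap is shifted by a term of order $U^2\ln(1/|U|)$, whose coefficient we obtain in closed form. The shift comes from umklapp transfer of pairs between the two band edges. A convergent multiscale expansion controls all higher orders and gives the charge gap of the insulator up to $O(U^2)$, including parameters at which the free system is gapless. As a special case, the charge gap of the two-leg Hubbard ladder at $t_\perp=2t$ is asymptotic to $U^2\ln(t/|U|)/(4\sqrt3\,\pi t)$.

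## I. Introduction

Shaking an optical lattice multiplies its tunneling amplitudes by Bessel functions [1]. In a bipartite lattice, bonds of different lengths acquire different factors. Di Liberto, Malpetti, Japaridze and Morais Smith [2] used this to close the indirect gap of a Peierls insulator and produce a window of driving strengths with four Fermi points. From a mean-field treatment of the bosonized model, they argued that repulsion reduces this window and attraction enlarges it. They left the size of the effect open.

Related transitions in the uniform and ionic $t$–$t'$ Hubbard chains have been studied by bosonization and numerically [3]. For the two-leg ladder, numerical work shows that repulsion turns the band transition at $t_\perp=2t$ into a crossover [4], and the weak-coupling renormalization group describes the regime of well-separated Fermi points [5]. Second-order gap renormalization in a band insulator has been examined within dynamical mean-field theory [6].

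Rigorous results are also available. The gap of free lattice fermions is stable under weak interactions [7,8], and a recent theorem covers a one-dimensional particle–hole model uniformly in the lattice spacing [9]. These theorems start from a gapped free system and require the coupling to be small on a scale set by that gap, so they do not reach the transition. Bonetto and Mastropietro [10] controlled a band-edge transition of spinless fermions, where the Pauli principle removes the relevant quartic coupling. With spin and two band edges, that coupling is present.

Here we determine the weak-coupling displacement of the transition. For repulsion we prove the direction proposed in Ref. [2] and find its law. For attraction the displacement is opposite to the proposed one. To our knowledge, the logarithmic shift has not been obtained before.

The tools are established ones: tree expansions [11], determinant bounds [12], and the passage from imaginary-time decay to a spectral gap [8]. Keeping the second order explicit and bounding a remainder follows constructions of the $\phi^4_3$ theory [13].

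Section II describes the model and Sec. III states the results. Section IV constructs the expansion. Section V uses it to prove the results and locate the transitions, and Sec. VI concludes.

## II. Effective model and its spectrum

On a ring with an even number $L$ of two-site cells, the high-frequency Hamiltonian of Ref. [2] is $H=H_0+H_U$, with

$$
\begin{aligned}
H_0={}&-\sum_{x,\sigma}\big(J_1a^\dagger_{2x,\sigma}a_{2x+1,\sigma}+J_2a^\dagger_{2x,\sigma}a_{2x-1,\sigma}+\text{h.c.}\big)
-J'\sum_{i,\sigma}\big(a^\dagger_{i,\sigma}a_{i+2,\sigma}+\text{h.c.}\big),\\
H_U={}&U\sum_i\big(n_{i\uparrow}-\tfrac12\big)\big(n_{i\downarrow}-\tfrac12\big).
\end{aligned}\tag{1}
$$

The three hoppings already include their Bessel factors, which depend on the shaking parameter $\kappa$.

A translation by one site exchanges $J_1$ and $J_2$. The signs of all three hoppings can be chosen freely by combining a sign change on odd sites, a sign change on odd cells, and the particle–hole transformation. None of these changes $H_U$ or the gaps at half-filling. We may therefore take $J'>0$, $J_1=J>0$ and $J_2=-yJ$, and we assume $0\le y\le y_0<1$.

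In terms of the cell momentum $q$, the bands are

$$
\epsilon_\pm(q)=-2J'\cos q\pm J\,|1-ye^{iq}|.\tag{2}
$$

Their $2\times2$ projectors $P_\pm(q)$ are smooth and have diagonal entries $1/2$. At $q=0$ and $q=\pi$, all entries are $\pm1/2$.

The upper band has its minimum at $q_+=0$. The lower band is convex in $\cos q$, so for $yJ<2J'$ its unique maximum is at $q_-=\pi$. The free indirect gap is

$$
\Delta_0=\epsilon_+(0)-\epsilon_-(\pi)=2J-4J',\tag{3}
$$

and $\Delta_0<0$ is the four Fermi-point regime. Near $\Delta_0=0$, the energies $e_\pm(q)=|\epsilon_\pm(q)-\epsilon_\pm(q_\pm)|$ are bounded above and below by multiples of $(q-q_\pm)^2$. Their expansion is

$$
e_\pm(q)=a_\pm(q-q_\pm)^2+O\big((q-q_\pm)^4\big),\qquad
a_\pm=J'\pm\frac{Jy}{2(1\mp y)}.\tag{4}
$$

## III. Charge gap at half-filling

We set $J'=1$ and let $E(N)$ be the lowest energy with $N$ particles. Define

$$
\mu_+=\min_{n\ge1}\frac{E(2L+n)-E(2L)}{n},\qquad
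\mu_-=\max_{n\ge1}\frac{E(2L)-E(2L-n)}{n}.
$$

The charge gap $\Delta_c=\max(\mu_+-\mu_-,0)$ is the width of the half-filled plateau. It takes account of bound pairs and larger clusters, which matters for $U<0$. We also use the single-particle gap $\Delta_1=E(2L+1)+E(2L-1)-2E(2L)$, which satisfies $\Delta_1\ge\mu_+-\mu_-$.

Introduce the positive constants

$$
A_\pm=\frac{1}{16\pi\sqrt{a_\mp(2a_\pm+a_\mp)}},\qquad A=A_++A_-.\tag{5}
$$

For $U\neq0$, let $\Delta$ be the solution of

$$
\boxed{\;\Delta=\Delta_0+AU^2\ln\frac{1}{|\Delta|+2AU^2}\;}\tag{6}
$$

It is unique, because the right side has Lipschitz constant $1/2$ in $\Delta$.

**Theorem.** There are positive constants $M$, $\Delta_{\max}$ and $U_{\max}$, depending only on $y_0$, such that the following holds for $|\Delta_0|\le\Delta_{\max}$, $0<|U|\le U_{\max}$ and all sufficiently large even $L$.

(a) If $\Delta\ge2MU^2$, the half-filled ground state is unique. Every other half-filled eigenstate lies at least $\Delta/4$ above it, and

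$$
\Delta-2MU^2\le\Delta_c\le\Delta_1\le\Delta+2MU^2.\tag{7}
$$

(b) For each $\varepsilon>0$ there are $M_\varepsilon,U_\varepsilon>0$ such that, for $|U|\le U_\varepsilon$ and either sign of $\Delta$,

$$
\Delta_c\le\max(\Delta,0)+\varepsilon\max(|\Delta|,M_\varepsilon U^2).\tag{8}
$$

The logarithm has a simple origin. The interaction lifts a singlet pair from $q=\pi$ in the lower band to $q=0$ in the upper band, with amplitude $U/2$. This umklapp process lowers the ground-state energy. An added particle or hole blocks part of it and therefore costs more energy, whatever the sign of $U$. The blocked phase space diverges logarithmically as the gap closes.

## IV. Effect of interactions

### A. Reference system and scale decomposition

We expand around bands that already contain the shift. Set

$$
m_\pm=A_\pm U^2\ln\frac1{|\Delta|+2AU^2},\qquad m=m_+P_+-m_-P_-.
$$

For a chemical potential $\mu$, the distances to the shifted edges are

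$$
d_+=\epsilon_+(0)+m_+-\mu,\qquad d_-=\mu-\epsilon_-(\pi)+m_-,
$$

so that $d_++d_-=\Delta$. With $\xi_\pm=e_\pm+d_\pm$ and $\mathsf h=\xi_+P_+-\xi_-P_-$, the one-particle operator of $H_0-\mu N$ equals $\mathsf h-m$. The reference propagator at inverse temperature $\beta$ is $\hat C(q,\omega)=(-i\omega+\mathsf h(q))^{-1}$. At equal times, creation operators stand on the left.

Choose a small momentum scale $\rho\le1/2$ such that $\lambda=|U|/\rho$ is small. We treat two cases together.

- **Case I:** $d_\pm\ge\rho^2$, and $\beta$ is sufficiently large at fixed $L$. We put $\Lambda=\Delta$ and $\gamma=\rho^2/2$.
- **Case II:** $|\Delta|\le\rho^2$, $|d_\pm|\le K\rho^2$ and $\beta=K/\rho^2$, with $K\ge4$ fixed. We put $\Lambda=\rho^2$ and $\gamma=0$.

In this section, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $y_0$ and, in case II, on $K$. Since $U^2\ln(1/\lambda)\le\lambda\rho^2$, both cases have

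$$
m_\pm=A_\pm U^2\ln(1/\Lambda)+O(\lambda\rho^2).\tag{9}
$$

For a space-time separation $Y=(x,\tau)$ with $|x|\le L/2$ and $|\tau|\le\beta/2$, write $|Y|=1+|x|+|\tau|^{1/2}$. The region $|Y|\le R$ has volume $O(R^3)$. For a translation-invariant kernel $f$, define

$$
|f|_\gamma=\frac1{\beta L}\int|f(X_1,\dots,X_l)|\,e^{\gamma\,\mathrm{diam}}.
$$

The integral includes all position and internal indices, and diam is the largest time distance between the arguments on the circle. This norm is submultiplicative under convolution.

Let $r_j=2^{-j}$, and fix $j_*$ by $r_{j_*}\le\rho<2r_{j_*}$. Take smooth nonnegative partitions of unity $\sum_{j=0}^{j_*}\chi_{j\pm}(q)=1$. The function $\chi_{j\pm}$ is supported where $|q-q_\pm|$ is comparable to $r_j$, or is $O(r_j)$ for $j=j_*$. Its $n$th derivative is $O(r_j^{-n})$. Define

$$
\hat C_{j\pm}=\chi_{j\pm}P_\pm\hat C,\qquad C_j=C_{j+}+C_{j-},
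$$

with partial sums $C_{<j}$ and $C_{\ge j}$.

Let $t_\pm=\pm\tau$ modulo $\beta$, taken in $[0,\beta]$. Up to a sign, the symbol of $C_{j\pm}$ at time $\tau$ is

$$
\chi_{j\pm}P_\pm\,\frac{e^{-t_\pm\xi_\pm}}{1+e^{-\beta\xi_\pm}}.
$$

In case I, $\xi_\pm-3d_\pm/4\gtrsim r_j^2$ on its support. In case II, either $\xi_\pm\gtrsim r_j^2$ there, or both $\beta r_j^2$ and $\beta|\xi_\pm|$ are bounded. Put $\theta_\pm=e^{-3d_\pm t_\pm/4}$ in case I and $\theta_\pm=1$ in case II. The $n$th derivative of the symbol in $q$ is then $O(r_j^{-n}e^{-cr_j^2|\tau|}\theta_\pm)$ for some $c>0$. Four summations by parts give

$$
|C_{j\pm}(Y)|\lesssim r_j(1+r_j|Y|)^{-4}\theta_\pm.\tag{10}
$$

Consequently,

$$
|C_{j\pm}|_\gamma\lesssim r_j^{-2},\qquad
|C_{\ge j}(Y)|\lesssim\frac{\min(1,r_j|Y|)}{|Y|}\,(\theta_++\theta_-).\tag{11}
$$

### B. Second-order self-energy

The second-order self-energy is

$$
\Sigma[C](X,X')=U^2\,C(X,X')^2\,C(X',X),
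$$

and we abbreviate $\Sigma=\Sigma[C]$. One of its three lines runs against the other two.

In case I, each product of three factors $\theta_\pm$ is therefore at most $e^{-3\Lambda|\tau|/4}$, unless it contains a factor with $t_\pm\ge\beta/2$. Such exceptional terms are at most $e^{-3\beta\rho^2/8}$. Since $e^{\gamma|\tau|}\le e^{\beta\rho^2/4}$, their weighted integrals vanish as $\beta\to\infty$, and we absorb them in the bounds below. In case II, $\Lambda|\tau|\le K/2$. In both cases, Eq. (11) gives

$$
e^{\gamma|\tau|}|\Sigma(Y)|\lesssim U^2|Y|^{-3}e^{-\Lambda|\tau|/2}.\tag{12}
$$

Splitting the integral at $|Y|=s^{-1/2}$ and $|Y|=\Lambda^{-1/2}$, we obtain, for any $s>0$,

$$
\int dY\,e^{\gamma|\tau|}|\Sigma(Y)|\min(1,\sqrt s\,|Y|)\lesssim U^2\ln(2+s/\Lambda).\tag{13}
$$

The difference $\Sigma-\Sigma[C_{<j}]$ is a sum of three terms, each with a line $C_{\ge j}$. The same integral with $s=r_j^2$ gives

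$$
|\Sigma-\Sigma[C_{<j}]|_\gamma\lesssim U^2\ell_j,\qquad \ell_j=j_*+4-j.\tag{14}
$$

Let $\hat\Sigma(q,0)$ denote the transform at zero frequency, integrated over $|\tau|\le\beta/2$. Appendix B shows that

$$
\hat\Sigma(q_\pm,0)=\pm A_\pm U^2\ln(1/\Lambda)\,P_\pm(q_\pm)+O(U^2).\tag{15}
$$

### C. Cancellation at the band edges

Let $\Sigma'=\Sigma-m$. Write $\langle q\rangle$ for the distance from $q$ to $\{0,\pi\}$, and from now on put $s=|\omega|+\langle q\rangle^2+\rho^2$. In both cases $\|\hat C\|\lesssim1/s$ at the Matsubara frequencies. We claim that

$$
\|\hat C\hat\Sigma'\|\lesssim\lambda(\rho^2/s)^{3/4},\qquad |C*\Sigma'|_\gamma\lesssim\lambda.\tag{16}
$$

By Eqs. (9) and (15),

$$
\begin{aligned}
P_\pm(q)\hat\Sigma'(q,\omega)={}&P_\pm(q)\big[\hat\Sigma(q,\omega)-\hat\Sigma(q_\pm,0)\big]\\
&\pm m_\pm P_\pm(q)\big[P_\pm(q_\pm)-P_\pm(q)\big]+P_\pm(q)Z_\pm,
\end{aligned}\tag{17}
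$$

where $Z_\pm=O(\lambda\rho^2)$ is a constant matrix.

Put $s_\pm=|\omega|+(q-q_\pm)^2+\rho^2$. By Eq. (13), the first term is $O(U^2\ln(2s_\pm/\rho^2))$. The second is $O(\lambda\rho^2|q-q_\pm|\ln(1/\rho))$, which is $O(\lambda\rho^2\ln(2s_\pm/\rho^2))$. Multiplying by $\|P_\pm\hat C\|\lesssim1/s_\pm$ proves the first bound in Eq. (16).

For the second bound, apply $C_{j\pm}$ to each term. The last two terms have norm

$$
\lesssim\lambda\rho^2r_j^{-2}\big[1+r_j\ln(1/\rho)\big]\lesssim\lambda\rho^2r_j^{-2}\ell_j.
$$

The first term becomes

$$
\int dY\,\big[C_{j\pm}(X-Y)-e^{-iq_\pm x}C_{j\pm}(X)\big]\Sigma(Y),\qquad Y=(x,\tau).
$$

After the phase $e^{iq_\pm x}$ is removed from $C_{j\pm}$, its spatial difference has norm $O(r_j^{-1})$. Its time derivative is $\mp\xi_\pm C_{j\pm}+\delta(\tau)\chi_{j\pm}P_\pm$ and has norm $O(1)$. Here we use $e_\pm\lesssim r_j^2$, together with $|C_{j\pm}|_\gamma\lesssim1/d_\pm$ in case I and $|d_\pm|\lesssim r_j^2$ in case II.

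The bracket therefore has norm $\lesssim r_j^{-2}e^{\gamma|\tau|}\min(1,r_j|Y|)$. By Eq. (13), the first term is $O(U^2r_j^{-2}\ell_j)$. Summing over $j$, with $\sum_jr_j^{-2}\ell_j\lesssim\rho^{-2}$, completes the proof of Eq. (16).

### D. Control of all higher orders

Let $H(z)$ have one-particle part $\mathsf h-z^2m$ and interaction $zH_U$, so that $H(1)=H-\mu N$. We write its Grassmann action as

$$
\bar\psi\,(C^{-1}+z^2\Sigma')\,\psi+V_0,\qquad V_0=zV-z^2\bar\psi\Sigma\psi,\tag{18}
$$

where $V=U\int(\bar\psi_\uparrow\psi_\uparrow-\frac12)(\bar\psi_\downarrow\psi_\downarrow-\frac12)$.

The manipulations below are identities between power series in $z$. We prove convergence uniformly for complex $|z|\le1$. At finite $\beta$ and $L$, Gibbs correlations are ratios of entire functions without real poles. The resulting functions therefore equal the Gibbs correlations for $0\le z\le1$.

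The propagator of the quadratic part of Eq. (18) is $G=C+D$, where

$$
D=-(1+z^2C\Sigma')^{-1}z^2C\Sigma'C.
$$

For small $\lambda$, Eq. (16) gives

$$
|D|_\gamma\lesssim\lambda\rho^{-2},\qquad
\|\hat D\|\lesssim\lambda\rho^{3/2}s^{-7/4},\qquad
\frac1{\beta L}\sum_{q,\omega}\|\hat D\|\lesssim\lambda\rho.\tag{19}
$$

We integrate successively over $C_0,\dots,C_{j_*}$, and finally over $D$, which we count as scale $j_*+1$. At each step,

$$
V_{j+1}=\sum_{n\ge1}\frac{(-1)^{n+1}}{n!}\,\mathcal E_j^T(V_j,\dots,V_j),
$$

where $\mathcal E^T_j$ is the truncated Gaussian expectation with $n$ arguments. Field-independent terms are discarded.

For an even polynomial $F$ with $l$-leg kernels $f_l$, define $\|F\|_w=\sum_{l\ge2}w^l|f_l|_\gamma$. By Eqs. (11) and (19) and Appendix A, the propagator at scale $j$ has determinant bound $\delta\sqrt{r_j}$ and norm at most $\alpha r_j^{-2}$, with constants $\delta$ and $\alpha$. Choose $B$ such that $B/\sqrt2+3\delta\le0.8B$, and set

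$$
\mathcal N_j(F)=r_j^{-3}\|F\|_{B\sqrt{r_j}}.
$$

Since $\|F\|_{0.8w}\le0.64\|F\|_w$ and $r_{j+1}^{-3}=8r_j^{-3}$, Eq. (A1) yields

$$
\begin{aligned}
\mathcal N_{j+1}(\mathcal E_jF)&\le5.12\,\mathcal N_j(F),\\
\mathcal N_{j+1}\big(\mathcal E^T_j(F_1,\dots,F_n)\big)&\le8(n-2)!\,(2\alpha/\delta^2)^{n-1}\prod_i\mathcal N_j(F_i),\qquad n\ge2.
\end{aligned}\tag{20}
$$

For $j\le j_*+1$, write $V_j=zV_j^{(1)}+z^2V_j^{(2)}+R_j$ with $R_j=O(z^3)$. The running coupling is $\lambda_j=|U|/r_j$, and $\lambda_j\ell_j\lesssim\lambda$.

*First order.* We have

$$
V_j^{(1)}=U\int(\bar\psi_\uparrow\psi_\uparrow+b_j)(\bar\psi_\downarrow\psi_\downarrow+b_j),
\qquad b_j=\langle\bar\psi\psi\rangle_{C_{<j}}-\tfrac12.
$$

The diagonal entries of $P_\pm$ are $1/2$, so the reference density per site and spin is $1/2+O(\rho)$. The omitted propagator $C_{\ge j}$ is $O(r_j)$. Hence $|b_j|\lesssim r_j$ and $\mathcal N_j(V_j^{(1)})\lesssim\lambda_j$.

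*Second order.* Apart from the subtracted term $-\bar\psi\Sigma\psi$, the polynomial $V^{(2)}_j$ consists of two vertices $V_j^{(1)}$ joined by one, two or three lines $C_{<j}$. Their contributions to $\|V_j^{(2)}\|_{B\sqrt{r_j}}$ are as follows.

- One line has norm $O(r_j^{-2})$, and each vertex leaves a factor $O(|U|r_j^{3/2})$. The total is $O(U^2r_j)$.
- Two lines have norm $\lesssim\sum_{i\le i'<j}r_i^{-2}r_{i'}\lesssim r_j^{-1}$, and each vertex leaves $O(|U|r_j)$. The total is again $O(U^2r_j)$.
- Three lines give exactly $\bar\psi\Sigma[C_{<j}]\psi$. Together with the subtraction, Eq. (14) bounds this by $O(U^2r_j\ell_j)$.

Thus $\mathcal N_j(V_j^{(2)})\lesssim\lambda_j^2\ell_j$.

*Remainder.* Initially $R_0=0$. Suppose $\mathcal N_j(R_j)\le B'\lambda_j^3\ell_j$, and take $\lambda$ small enough that $B'\lambda_j\le1$. The nonlinear terms in $R_{j+1}$ are of two kinds: those with $n=2$ and at least one argument $z^2V_j^{(2)}+R_j$, and those with $n\ge3$. Equation (20) bounds their sum by $c\lambda_j^3\ell_j$, with $c$ independent of $B'$. Hence

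$$
\mathcal N_{j+1}(R_{j+1})\le(5.12B'+c)\,\lambda_j^3\ell_j.
$$

For $j\le j_*$ we have $\ell_j\ge4$, so $\lambda_{j+1}^3\ell_{j+1}\ge6\lambda_j^3\ell_j$. The induction closes with $B'=2c$.

We conclude that $\mathcal N_{j_*+1}(V_{j_*+1})\lesssim\lambda$. One more use of Eq. (20) integrates out $D$. The full effective action $W=V_{j_*+2}$ satisfies $\mathcal N_{j_*+2}(W)\lesssim\lambda$, and in particular its two-leg kernel obeys $|W_2|_\gamma\lesssim\lambda\rho^2$.

The exact Green function is $\mathcal G=G-GW_2G$. With Eq. (19), this gives

$$
\|\hat{\mathcal G}(q,\omega)-\hat C(q,\omega)\|\lesssim\lambda\rho^{3/2}s^{-7/4}.\tag{21}
$$

The higher connected functions are the kernels of $W$ with a propagator $G$ attached to each leg.

## V. Phase diagram analysis

### A. Insulating side

We prove part (a) using case I. The quantities $|G|_\gamma$, $\sup_Ye^{\gamma|\tau|}|G(Y)|$ and $|W_l|_\gamma$ are bounded uniformly in $\beta$. Every connected function is therefore bounded by a constant times $e^{-\gamma\,\mathrm{diam}}$.

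Any operator is a polynomial in creation and annihilation operators. It follows that, for $0\le z\le1$ and $0<\tau\le\beta/2$,

$$
|\langle O_1(\tau)O_2\rangle-\langle O_1\rangle\langle O_2\rangle|\le c(O_1,O_2)\,e^{-\gamma\tau},
$$

with a constant independent of $\beta$.

Now let $\beta\to\infty$ at fixed $L$. If the ground state were degenerate, taking $O_1=O_2$ to be the projector on one ground state would give a nonzero constant on the left. The ground state $|0\rangle$ is therefore unique. Taking $O_2=O_1^\dagger=|n\rangle\langle0|$ shows that each excited eigenstate $|n\rangle$ lies at least $\gamma$ above it. The ground state depends continuously on $z$ and has $2L$ particles at $z=0$, so it also has $2L$ particles at $z=1$.

Choose $M$ so large that $\lambda\le M^{-1/2}$ meets all the smallness conditions. Taking $\rho^2=d_\pm=\Delta/2$ gives uniqueness and the excitation gap $\Delta/4$.

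Next take $\rho^2=MU^2$. The ground state is half-filled for every $\mu$ with $d_\pm\ge\rho^2$. These values form an interval of length $\Delta-2\rho^2$, which proves the lower bound in Eq. (7).

For the upper bound, choose $d_+=\rho^2$ and $\omega=\pi/\beta$. As $\beta\to\infty$, Eq. (21) gives

$$
\mathrm{tr}\,P_+(0)\hat{\mathcal G}(0,\omega)\to\rho^{-2}\,[1+O(\lambda)]\ge\frac1{2\rho^2}.
$$

In the spectral representation, the removal terms are negative and the addition terms have total weight at most one. The left side is thus at most $[E(2L+1)-E(2L)-\mu]^{-1}$, and

$$
E(2L+1)-E(2L)\le\epsilon_+(0)+m_++\rho^2.
$$

The choice $d_-=\rho^2$ at $q=\pi$ similarly gives

$$
E(2L)-E(2L-1)\ge\epsilon_-(\pi)-m_--\rho^2.
$$

Subtracting the two inequalities yields $\Delta_1\le\Delta+2MU^2$. ∎

### B. Overlapping bands

For part (b), use case II with $\rho^2=\max(|\Delta|,M_\varepsilon U^2)$ and temperature $T=\rho^2/K$. Restrict $\mu$ to within $3\rho^2$ of the midpoint between the shifted edges.

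Summing Eq. (21) over frequencies shows that each band occupation differs from its reference value by at most

$$
c_K\lambda\left(\frac{\rho^2}{\langle q\rangle^2+\rho^2}\right)^{3/4}.\tag{22}
$$

The zero-temperature reference density per cell is $2+n_0(\mu)$, where $n_0=2(k_+-k_-)/\pi$ and $k_\pm$ are the half-widths of the particle and hole pockets. The function $n_0$ is nondecreasing. It vanishes exactly on an interval $[\mu_1,\mu_2]$ of length $\max(\Delta,0)$. At a distance $\eta\rho^2$ from this interval, with $0<\eta\le1$, Eq. (4) and $k_\pm\lesssim\rho$ give $|n_0|\ge c_1\eta\rho$.

Thermal smearing changes the reference density by $O(\sqrt T)$ and produces an entropy per cell of $O(\sqrt T)$. Both constants are independent of $K$, since $\int dq\,e^{-|\xi_\pm|/2T}\lesssim\sqrt T$.

By subadditivity, the interacting entropy is at most the sum of the binary entropies of the mode occupations. Changing an occupation by $u$ changes its binary entropy by $O(|u|^{3/4})$. Equation (22) therefore adds at most $c_K'\lambda\rho$ to the density and $c'_K\lambda^{3/4}\rho$ to the entropy per cell. For $\lambda$ small enough, depending on $K$, the exact density $n$ and entropy $S$ per cell satisfy

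$$
|n(\mu,T)-2-n_0(\mu)|\le c_2\sqrt T,\qquad S(\mu,T)\le c_2\sqrt T,\tag{23}
$$

with $c_1$ and $c_2$ independent of $K$.

The pressure $p(\mu,T)$ is convex in $\mu$, and

$$
p(\mu,0)\le p(\mu,T)\le p(\mu,0)+TS(\mu,T).
$$

For $\mu'=\mu_2+\eta\rho^2$ and $\mu''=\mu'+\eta\rho^2$, it follows that

$$
\frac{p(\mu'',0)-p(\mu',0)}{\mu''-\mu'}
\ge n(\mu',T)-\frac{TS(\mu'',T)}{\eta\rho^2}
\ge2+\rho\left(c_1\eta-\frac{c_2}{K^{1/2}}-\frac{c_2}{\eta K^{3/2}}\right).
$$

Given $\eta$, choose $K$ so that the right side exceeds $2$. The slope of $p(\cdot,0)$ is at most $2$ below $\mu_+$, so $\mu_+<\mu_2+2\eta\rho^2$. The same argument on the other side gives $\mu_->\mu_1-2\eta\rho^2$.

Take $\eta=\min(\varepsilon/4,1)$. Then choose $M_\varepsilon$ large enough for Eq. (23), and $U_\varepsilon$ small enough that $\rho$ remains small. This proves Eq. (8). ∎

### C. Position of the transitions

Let $\Delta_0=\zeta\,U^2\ln(1/U^2)$, with $\zeta$ any fixed real number. Equation (6) gives $\Delta=[\zeta+A+o(1)]\,U^2\ln(1/U^2)$. The two parts of the theorem then imply

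$$
\frac{\Delta_c}{U^2\ln(1/U^2)}\longrightarrow\max(\zeta+A,0)\tag{24}
$$

as $U\to0$ from either side, with $L\to\infty$ taken first.

The gap therefore falls to the order $U^2$ only when the free bands already overlap. Restoring $J'$, this happens at

$$
\Delta_0=-2AU^2\ln\frac{J'}{|U|}+O(U^2/J').\tag{25}
$$

At the transition, $a_\pm=J'/(1\mp y)$, and Eq. (5) becomes

$$
A=\frac1{16\pi J'}\left[(1+y)\sqrt{\frac{1-y}{3+y}}+(1-y)\sqrt{\frac{1+y}{3-y}}\,\right].\tag{26}
$$

Beyond this edge, at temperature $|\Delta|/K$ and for $|\Delta|\gg U^2/J'$, Eq. (22) shows that the occupations approach those of a free four Fermi-point metal. Its band overlap is $|\Delta|$, which is smaller than $|\Delta_0|$.

For the lattice of Ref. [2], the hoppings in recoil units are $0.6195\,\mathcal J_0(0.4886\kappa)$, $0.4870\,\mathcal J_0(0.5114\kappa)$ and $-0.0564\,\mathcal J_0(\kappa)$. Tabulated values of the Bessel functions give the following numbers at the two ends of the window, with $u=|U|/J'$.

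| $\kappa$ | $y$ | $J'/E_{\rm rec}$ | $(d\Delta_0/d\kappa)/E_{\rm rec}$ | Leading shift of $\kappa$ |
|---|---|---|---|---|
| 4.74 | 0.17 | 0.0146 | $-0.26$ | $+2.5\times10^{-3}\,u^2\ln(1/u)$ |
| 4.89 | 0.20 | 0.0120 | $+0.32$ | $-1.7\times10^{-3}\,u^2\ln(1/u)$ |

Both ends move inward for both signs of $U$. The corrections are $O(u^2)$, so these coefficients describe the limit $u\to0$.

For $y=0$, Eq. (1) is the two-leg Hubbard ladder with $t=J'$ and $t_\perp=J$. At $t_\perp=2t$ the free system is gapless, whereas the interacting one has a unique gapped ground state with

$$
\Delta_c=\frac{U^2}{8\sqrt3\,\pi t}\left[\ln\frac{t^2}{U^2}-\ln\ln\frac{t^2}{U^2}+O(1)\right].\tag{27}
$$

## VI. Conclusions

Near the closing of the indirect gap, the charge gap of the shaken Peierls insulator is given by Eq. (6) up to $O(U^2)$. It has no term linear in $U$, and its leading correction is positive. The insulator thus extends into the four Fermi-point window by the amount in Eq. (25), for attraction as well as repulsion. This provides the weak-coupling estimate left open in Ref. [2] and reverses its prediction for weak attraction.

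The results concern the high-frequency effective Hamiltonian at weak coupling, with $|J_1|\ne|J_2|$ at the transition. They do not address strong attraction. Beyond the shifted edge, we have shown that any gap is small compared with the band overlap once that overlap is much larger than $U^2/J'$. We have not shown that it vanishes. The pair-transfer process also connects the four Fermi points, and in the ladder it is predicted to open an exponentially small gap [5]. Whether a strictly gapless Luther–Emery phase survives inside the window is not decided here.

## Appendix A: Determinant and tree bounds

A propagator $C$ has determinant bound $\delta$ if

$$
\Big|\det\big[\langle v_i,v'_k\rangle\,C(X_i,X'_k)\big]_{i,k=1}^n\Big|\le\delta^{2n}
$$

for all $n$, all arguments, and all unit vectors $v_i,v'_k$.

For $C_j$, let $\chi_j=\chi_{j+}P_++\chi_{j-}P_-$. By Wick's theorem, the determinant is, up to a sign, a time-ordered thermal expectation for the free Hamiltonian $\mathsf h\otimes1$. Its $2n$ creation and annihilation operators have wave functions $\sqrt{\chi_j}\,|i\rangle\otimes v$, where $|i\rangle$ is a site state. Hölder's inequality for Schatten norms bounds this expectation by the product of the operator norms [12]. We may thus take $\delta^2=\max_i\langle i|\chi_j|i\rangle\lesssim r_j$.

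For $D$, the polar decomposition of $\hat D$ and Gram's inequality give $\delta^2\le(\beta L)^{-1}\sum_{q,\omega}\|\hat D\|$.

The tree–determinant formula [8,11] expresses $\mathcal E^T(F_1,\dots,F_n)$ as a sum over trees on $n$ labeled vertices. Each edge contracts one leg at each of its endpoints. Every remaining leg is either external or enters a determinant of the above form, averaged over the vectors with a probability measure.

Suppose $|C|_\gamma\le\alpha$. Integrating along the tree gives a factor of at most $2\alpha$ per edge. This includes the time weight, because the diameter of the whole term is at most the sum of the vertex diameters and edge lengths. A vertex with $l$ legs and degree $d$ contributes at most $\frac{l!}{(l-d)!}(w+\delta)^{l-d}$.

There are $(n-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$, and $\sum_id_i=2(n-1)$. Using

$$
\sum_dd\binom ld\delta^d(w+\delta)^{l-d}\le(w+3\delta)^l,
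$$

we obtain the standard estimates

$$
\|\mathcal EF\|_w\le\|F\|_{w+\delta},\qquad
\|\mathcal E^T(F_1,\dots,F_n)\|_w\le(n-2)!\left(\frac{2\alpha}{\delta^2}\right)^{n-1}\prod_i\|F_i\|_{w+3\delta}.\tag{A1}
$$

## Appendix B: Self-energy at the band edges

By Eq. (12), times $|\tau|>1/\Lambda$ contribute $O(U^2)$ to $\hat\Sigma(q_\pm,0)$. For $0<t\le1/\Lambda$, define

$$
\Gamma_\pm(x,t)=\frac1L\sum_qe^{iqx}P_\pm(q)\,e^{-te_\pm(q)}.
$$

We have $|d_\pm|\lesssim\Lambda$ and $L^{-1}\sum_qe^{-te_\pm}\lesssim(1+t)^{-1/2}$. The thermal corrections to the propagator are $O(\rho)$. Hence, uniformly in $x$,

$$
C(x,\pm t)=\pm\Gamma_\pm(x,t)+O(\sqrt\Lambda).
$$

The spatial sums of $|C|^2$ and $|\Gamma_\pm|^2$ are $O((1+t)^{-1/2})$. Replacing the three propagators in $\Sigma$ by $\pm\Gamma_\pm$ therefore changes the result by

$$
\lesssim U^2\sqrt\Lambda\int_0^{1/\Lambda}(1+t)^{-1/2}\,dt\lesssim U^2.
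$$

For sufficiently large $L$, momentum sums can be replaced by integrals with an error of the same order.

At external momentum $q=0$ and time $\tau=-t$, the matrix element between sublattices $\nu$ and $\nu'$ is

$$
U^2\int\frac{dq_1dq_2}{(2\pi)^2}\,P_-(q_1)_{\nu\nu'}P_-(q_2)_{\nu\nu'}P_+(q_1+q_2)_{\nu'\nu}\;
e^{-t[e_-(q_1)+e_-(q_2)+e_+(q_1+q_2)]}.
$$

The exponent vanishes only at $q_1=q_2=\pi$, where the product of projector entries is $P_+(0)_{\nu\nu'}/4$. Its quadratic part is $a_-(k_1^2+k_2^2)+a_+(k_1+k_2)^2$, with determinant $a_-(2a_++a_-)$. For $t\ge1$, Laplace's method gives

$$
\frac{U^2P_+(0)}{16\pi t\sqrt{a_-(2a_++a_-)}}+O(U^2t^{-3/2}).
$$

At $\tau=+t$, the exponent contains $e_+(q_1)+e_+(q_2)+e_-(q_1+q_2)$. This is bounded below by a positive constant, so positive times contribute $O(U^2)$. Integrating up to $t=1/\Lambda$ proves Eq. (15) at $q_+$.

At $q_-=\pi$, the roles of the two bands and of the two time directions are exchanged. The leading term has a single factor $-\Gamma_-$ and hence the opposite sign. It equals $-A_-U^2\ln(1/\Lambda)P_-(\pi)$, which completes the proof of Eq. (15).
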